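\documentclass[aps,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}
\title{The self-consistent quantum pre-big-bang collapse: uniqueness, global
evolution and a sharp threshold for its initial singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the semiclassical Einstein equations for a flat universe that
collapses exponentially to a finite size under the action of a massless,
minimally coupled quantum scalar field. The full nonlocal renormalized
stress tensor is retained, and conformal fields may be added. The collapse
exists, is unique, and is driven by vacuum fluctuations alone. It differs
from the profile proposed in Induced Matter theory, which is never a
solution. A maximum principle determines its whole history in terms of the
anomaly coefficient $B$, equal to $1$ for the scalar alone. For $B<120$ it
begins at a finite-time singularity, whose rate we obtain. For $B=120$ it is
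geodesically complete. Both statements hold for every renormalization scale.
For $B>120$ and a small renormalization scale it is complete and joins de
Sitter to Minkowski spacetime. In all these cases $\omega<-1$ at all times,
and the metric is induced by a dynamical foliation of a 5D Riemann-flat
vacuum.
\end{abstract}
\maketitle

\section{Introduction}

Induced Matter theory regards the universe as a hypersurface in a 5D vacuum
with a noncompact extra dimension \cite{IMT}. When the hypersurface moves
along that dimension, the induced matter can be of phantom type, with
$\omega=P/\rho<-1$. A classical free scalar field cannot have this equation
of state, but its vacuum fluctuations can. We ask which phantom collapse
these fluctuations produce when the geometry and the quantum state are
determined together.

\subsection{Einstein equations on a dynamical foliation}

Bellini \cite{Bel} started from the Riemann-flat metric
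\begin{equation}\label{bulk}
dS^2=(\psi/\psi_0)^2\left[dT^2-e^{-2T/\psi_0}dR^2\right]-d\psi^2 ,
\end{equation}
where $dR^2$ is the 3D Euclidean metric. The foliation $T=t$,
$\psi=\psi_0\cosh H_0t$, with $H_0=1/\psi_0$, induces $dS^2=dt^2-a^2dR^2$
with
\begin{equation}\label{prof}
a\propto 1+e^{-2H_0t}.
\end{equation}
We leave the smooth function $a(t)$ free. As in \cite{Bel}, the field obeys
$\Box\varphi=0$ on the hypersurface, and the expectation value of its stress
tensor is the source of the 4D Einstein equations. There is no cosmological
constant.

We use a \emph{reversed} conformal time, $d\eta=-dt/a$, so that the end of
the collapse lies at $\eta=-\infty$. A prime means $d/d\eta$, and
$\partial^{-1}f=\int_{-\infty}^\eta f$. Put
\begin{gather}
u=\ln a,\quad h=u',\quad V=a''/a=h'+h^2,\quad U=h'-h^2,\nonumber\\
J=h''-2h^3=V'-2hV=U'+2hU .\label{J}
\end{gather}
The contraction rate $K=-H=h/a$, the scalar curvature ${\cal R}=6V/a^2$ and
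the equation of state satisfy
\begin{equation}\label{kin}
U=aK'=a^2\dot H,\qquad {\cal R}'=6J/a^2,\qquad
\omega=-1-\tfrac23\epsilon,\quad \epsilon\equiv U/h^2 .
\end{equation}
We write $f\in O_\gamma$ if $f$ and each of its derivatives are
$O(e^{\gamma\eta})$ as $\eta\to-\infty$. A universe \emph{comes to rest} if
$h\in O_\gamma$ for some $\gamma>0$. We then normalize its final size to
$a=1$. The profile (\ref{prof}) has this property.

\subsection{Energy-momentum tensor}

Besides $\varphi$ we allow $N_0$ conformal scalars, $N_{1/2}$ massless Dirac
fields and $N_1$ Maxwell fields. Define
\begin{equation}
B=1+N_0+11N_{1/2}+62N_1,\qquad b=\frac{120-B}{45},\qquad M^2=\frac{12\pi}{G}.
\end{equation}
The model of \cite{Bel} has $B=1$. The renormalized stress tensor is
conserved, and its trace is \cite{BD,MPS}
\begin{equation}\label{trace}
a^4(3P-\rho)=\frac12\left(a^2\langle\varphi^2\rangle'\right)'
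+\frac{V^2}{32\pi^2}-\frac{B\,h^2h'}{240\pi^2}.
\end{equation}
In a Fock vacuum in which $a\varphi$ has modes $\chi_k$, with
$f_k=2k|\chi_k|^2$,
\begin{equation}\label{w}
w\equiv8\pi^2a^2\langle\varphi^2\rangle=\lim_{\Lambda\to\infty}
\left[2\int_0^\Lambda k(f_k-1)\,dk-V\ln\frac{2\Lambda}{\mu a}\right].
\end{equation}
The trace is usually written with a further multiple of $\Box{\cal R}$, whose
coefficient is a renormalization constant. A change of $\mu$ produces exactly
such a term, so we have absorbed it into $\mu$. At fixed $G$, the values
$0<\mu<\infty$ exhaust the renormalization freedom.

\subsection{Dynamics of the collapse: earlier work and result}

The main conclusion of \cite{Bel} is that the collapse (\ref{prof}) has a
purely quantum origin. The same profile appears in \cite{Bel2}. In \cite{Bel}
the expectation values are read off from the Einstein equations and matched
to a mode sum through a time-dependent cutoff. Whether any state has the
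required renormalized stress tensor was left undecided.

Self-consistent solutions are best understood for conformal fields, where the
problem is an ordinary differential equation \cite{HW,Sta}. Maximal solutions
exist for a massive conformally coupled scalar \cite{PS}. For other couplings
there are existence theorems for the initial value problem \cite{MPS,GS}, and
numerical studies of a special class of states \cite{GRS}. Flat space has
exponentially growing linear perturbations \cite{HW,Hor}, as was recently
proved for a massive field \cite{Gal}. Suen argued that some perturbations
evolve catastrophically \cite{Suen}, and Kaya found vacuum-driven rips using
an approximate stress tensor \cite{Kaya}.

Here we follow a solution of the exact nonlocal equations through its entire
history, with no smallness assumption on the curvature. We admit all the
homogeneous and isotropic states described in Sec.~\ref{states}.

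\medskip\noindent\textbf{Theorem.} \emph{Let $G,\mu>0$, and let $s>\mu$ be
the root of $s^2\ln(s/\mu)=M^2$.}
\begin{enumerate}
\item[(i)] \emph{In every solution that comes to rest, $\langle\varphi\rangle$
is constant and all fluctuations are those of the final Minkowski vacuum. Up
to time translation there are exactly three such maximal metrics: one is
flat, one expands at late times, and one contracts at late times. The last,
``the collapse'', carries a pure Hadamard state and has a convergent
late-time expansion}
\begin{equation}\label{series}
\ln a=x+\frac{6\lambda+9}{24\lambda+32\ln2}\,x^2+\cdots,\qquad
x=e^{s\eta},\quad\lambda=\ln\frac s\mu .
\end{equation}
\emph{The profile (\ref{prof}) is not a solution for any $H_0,G,\mu,B$.}

\item[(ii)] \emph{Suppose that $B\le120$, or that $B>120$ and $G\mu^2$ is
below a positive constant depending only on $B$. On the maximal interval
$t_i<t<\infty$ of the collapse, $H<0$, $\dot{\cal R}<0$ and $\omega<-1$. The
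scale factor falls from $\infty$ to $1$, and $\omega$ runs from $-1$ to
$-\infty$. The metric is induced by a dynamical foliation of (\ref{bulk}).}

\item[(iii)] \emph{Under the same hypothesis, $t_i$ is finite if and only if
$B<120$. In that case}
\begin{equation}\label{rate}
H\sim-\frac{180}{120-B}\,\frac{1}{t-t_i}\ln\frac1{\mu(t-t_i)}
\qquad(t\to t_i).
\end{equation}
\emph{For $B\ge120$ the spacetime is geodesically complete. As
$t\to-\infty$, $K\to\infty$ if $B=120$, and
$K^2\to K_*^2\equiv360\pi/[G(B-120)]$ if $B>120$.}

\item[(iv)] \emph{If $B\le60$, in particular for the scalar field alone, the
series (\ref{series}) has nonnegative coefficients and converges to the
solution throughout the collapse.}
\end{enumerate}

The exponent $s$ is that of the known linear runaway \cite{Hor}, reversed in
time. The main content of the theorem is the global part (ii)--(iv).

\section{Field dynamics and vacuum}

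In this section $a$ is any scale factor with $h\in O_\gamma$.

\subsection{The modes}

The equation $\chi_k''+(k^2-V)\chi_k=0$ has the solutions
$\chi_k=e^{ik\eta}\beta_k/\sqrt{2k}$, where
\begin{equation}
\beta_k(\eta)=1+\int_0^\infty\frac{1-e^{-2ik\sigma}}{2ik}\,
(V\beta_k)(\eta-\sigma)\,d\sigma .
\end{equation}
The kernel is bounded by $\sigma$. By iteration and differentiation, $\beta_k$
and all its $\eta$-derivatives are bounded uniformly in $k$ on each half-line
$\eta\le\eta_0$. These modes therefore define a pure Fock state $|0\rangle$
with no infrared divergence, which we call the vacuum. Integration by parts
in $\eta$ shows that the wave front set of $\varphi|0\rangle$ contains only
one sign of the frequency, and the field equation confines it to the light
cone. This characterizes Hadamard states \cite{Rad}.

Drop the index $k$ and set $p=(\chi'-h\chi)/k$. Then $\chi'=h\chi+kp$ and
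$p'=-hp-k\chi$. The real quantities
\[
e=k(|\chi|^2+|p|^2),\qquad q=-2k^2\,{\rm Re}(\chi\bar p)=hf-\tfrac12f'
\]
obey
\[
q'=2k^3(|\chi|^2-|p|^2),\qquad k^2e'=hq',\qquad q''+4k^2q=4k^2he .
\]
At $\eta=-\infty$ we have $e=1$ and $q=0$. In terms of
$m=h-q=\frac12f'-h(f-1)$ these relations become
\begin{equation}\label{m}
k^2(e-1)=\tfrac12h^2-\partial^{-1}(hm'),\qquad
m''+4k^2m=J+4h\,\partial^{-1}(hm').
\end{equation}
The positive sign of the last term will give us a maximum principle.

\subsection{Classical and quantum contributions}\label{states}

We describe a homogeneous and isotropic state by three data. The mean field
satisfies $\langle\varphi\rangle'=\Pi/a^2$ with constant $\Pi$. The
fluctuations have occupation numbers $n_k\ge0$, and pair correlations $c_k$
with $|c_k|^2\le n_k(n_k+1)$. We require only the finite-energy condition
$\int k^3(n_k+|c_k|)dk<\infty$. The conformal fields may carry radiation of
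density $\rho_r/a^4$, with $\rho_r\ge0$. Then
\begin{equation}\label{en}
a^4(\rho-\rho_{\rm vac})=\rho_r+\frac{\Pi^2}{2a^2}
+\frac1{2\pi^2}\int_0^\infty k^3\left[n_ke_k+{\rm Re}(c_ky_k)\right]dk,
\end{equation}
where $y=k(\chi^2+p^2)$. The Wronskian gives $e^2-|y|^2=1$, and
$|e'|\le2|h|e$. Hence $1\le e\le\exp(2\partial^{-1}|h|)$, so $e\to1$ and
$y\to0$ uniformly in $k$ as $\eta\to-\infty$.

Also $\rho_{\rm vac}\to0$. Indeed, $4\pi^2a^4\rho_{\rm vac}$ is $\int k^3e\,dk$
with the terms of order $k^0$, $k^{-2}$ and (for $k>1$) $k^{-4}$ removed from
$e$, plus local terms that vanish at rest \cite{BD}. For $k\le1$ we have
$e-1=O(e^{\gamma\eta})$. For $k>1$, integration by parts in the integral form
of (\ref{m}) gives $m'=J'/4k^2+O(e^{\gamma\eta}k^{-4})$, so the subtracted
$e$ is $O(e^{\gamma\eta}k^{-6})$.

On a solution $\rho=3H^2/8\pi G\to0$. The limit of (\ref{en}) is therefore
\[
\rho_r+\tfrac12\Pi^2+\frac1{2\pi^2}\int_0^\infty k^3n_k\,dk=0 .
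\]
Thus $\rho_r=\Pi=0$, and $n_k=c_k=0$ almost everywhere. The Einstein
equations themselves force the source to be the vacuum.

Conversely, suppose that the vacuum satisfies the trace equation
$3P-\rho=-{\cal R}/8\pi G$. Conservation makes
$a^4(\rho_{\rm vac}-3H^2/8\pi G)$ constant, and its limit is zero. So only
the trace equation remains to be solved.

\subsection{Effective 4D dynamics}

To sum over the modes we introduce an auxiliary coordinate $\tau\ge0$. The
retarded Dirichlet Green operator of $\partial_\eta^2-\partial_\tau^2$ is
\[
{\cal E}[F](\eta,\tau)=\frac12\int_0^\infty d\sigma
\int_{|\tau-\sigma|}^{\tau+\sigma}F(\eta-\sigma,\tau')\,d\tau' .
\]
It preserves positivity and commutes with $\partial_\eta$. Moreover,
\begin{equation}\label{Eb}
|F|\le g(\eta)e^{\gamma(\eta-\tau)}\quad\Longrightarrow\quad
|{\cal E}[F]|\le e^{\gamma(\eta-\tau)}
\int_0^\infty\min(\tau,\sigma)\,g(\eta-\sigma)\,d\sigma .
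\end{equation}
Define $Y(\eta,\tau)$ by
\begin{equation}\label{Y}
Y=J(\eta-\tau)+{\cal E}\left[4h^2Y-4h\,\partial^{-1}(h'Y)\right].
\end{equation}
The bracket equals $4h\,\partial^{-1}(hY')$. By (\ref{Eb}), the iteration of
this Volterra equation converges factorially on each half-line
$\eta\le\eta_0$, and
\[
|Y-J(\eta-\tau)|\le C\min(\tau,1)\,e^{3\gamma\eta-\gamma\tau}.
\]
The same bound holds for each $\eta$-derivative. Therefore
\begin{equation}
{\cal N}=\int_0^\infty\left[Y-J(\eta-\tau)\right]\frac{d\tau}\tau
\end{equation}
belongs to $O_{3\gamma}$. The iteration also shows that ${\cal N}$ is a
retarded functional of $(h,h',J)$, of at least third order and locally
Lipschitz in exponentially weighted supremum norms.

The transform $\int_0^\infty d\tau\,\sin(2k\tau)/2k$ turns ${\cal E}$ into the
retarded inverse of $\partial_\eta^2+4k^2$. It takes (\ref{Y}) to the integral
form of (\ref{m}), so the transform of $Y$ is $m_k$. Consequently
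\[
4\int_0^\Lambda km_k\,dk=\int_0^\infty Y\,(1-\cos2\Lambda\tau)\frac{d\tau}\tau .
\]
The expansion $f=1+V/2k^2+O(k^{-4})$ holds with its $\eta$-derivatives, so we
may differentiate (\ref{w}). With the Riemann--Lebesgue lemma we obtain
$w'-2hw=hV-{\cal D}$, where
\begin{equation}\label{D}
{\cal D}=\int_0^\infty\left[J(\eta)e^{-\mu a\tau}-Y(\eta,\tau)\right]
\frac{d\tau}\tau=(L-u)J-{\cal N}.
\end{equation}
Here $Lf=\int_0^\infty[f(\eta)e^{-\mu\tau}-f(\eta-\tau)]d\tau/\tau$, so that
$Le^{z\eta}=\ln(z/\mu)e^{z\eta}$ for ${\rm Re}\,z>0$.

By (\ref{trace}) the trace equation reads
\[
(w'-2hw)'+\tfrac12V^2-\tfrac B{15}h^2h'=-M^2aa'' .
\]
Integrate it once, using $hV=hU+2h^3$ and $V^2=U^2+4h^2h'$. The semiclassical
Einstein equations become the single equation
\begin{equation}\label{master}
{\cal D}={\cal S},\qquad
{\cal S}\equiv hU+bh^3+\partial^{-1}\left(M^2aa''+\tfrac12U^2\right).
\end{equation}

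Following an idea of \cite{MPS}, we invert the logarithmic operator. The
kernel $\kappa(\tau)=\int_0^\infty\mu^\nu\tau^{\nu-1}d\nu/\Gamma(\nu)$ is
positive and has Laplace transform $1/\ln(z/\mu)$ for ${\rm Re}\,z>\mu$. In
particular it is locally integrable. For $\gamma>\mu$, Eq.~(\ref{master}) is
thus equivalent to
\begin{equation}\label{vol}
J=\kappa*(uJ+{\cal N}+{\cal S}),\qquad h''=J+2h^3 .
\end{equation}

\section{The pre-big-bang collapsing universe}

\subsection{Late times}\label{late}

Separating the linear terms of (\ref{master}) gives
$\Delta(\partial_\eta)h={\cal Q}[h]$, where $\Delta(z)=z^2\ln(z/\mu)-M^2$ and
\begin{equation}\label{Q}
{\cal Q}=2L(h^3)+uJ+{\cal N}+hU+bh^3
+\partial^{-1}\left[M^2(aa''-h')+\tfrac12U^2\right].
\end{equation}
In ${\rm Re}\,z>0$ the imaginary part of $\Delta(z)/z^2$ has the sign of
${\rm Im}\,z$, and on the real axis this function has positive derivative.
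The only zero of $\Delta$ in this half-plane is therefore the simple zero $s$.

\emph{Existence.} Use units $s=1$, so that $M^2=\lambda$. Seek
$h=x+\sum_{n\ge2}h_nx^n$ with $x=\alpha e^{\eta}$ and $\alpha$ real. The
equation becomes the recursion $\Delta(n)h_n={\cal Q}_n$, where ${\cal Q}_n$
involves only lower coefficients and
\[
\Delta(n)=(n^2-1)\lambda+n^2\ln n\ge\tfrac12(1+\lambda)n^2\qquad(n\ge2).
\]
Give $h$ the algebra norm $\sum n^2|h_n|x_0^n$, and give ${\cal Q}$ the norm
$\sum|{\cal Q}_n|x_0^n$. For $Y=\sum Y_n(\tau)x^n$ use
$\sum x_0^n\sup_\tau e^\tau|Y_n|$. By (\ref{Eb}), ${\cal E}$ costs at most a
factor $\min(\tau,1)$ on terms of order $n\ge2$. Thus ${\cal N}$ is a
convergent sum of bounded multilinear terms of degree at least three. The
other terms of (\ref{Q}) are at least quadratic, and $L$ multiplies $x^n$ by
$\lambda+\ln n$.

It follows that ${\cal Q}$ has Lipschitz constant at most $C(1+\lambda)x_0$
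on the ball $\|h\|\le2x_0$. The recursion is therefore a contraction for a
small $x_0$, which \emph{depends on $B$ but not on $\lambda$}. By a time
translation, $\alpha$ can be taken to be $0$, $-1$ or $1$. The collapse is
$\alpha=1$, and it has $\epsilon\sim1/x$, so $\omega\to-\infty$ at late times.

\emph{Uniqueness.} If $h\in O_\gamma$ is a solution, then
${\cal Q}[h]\in O_{2\gamma}$. Multiply $h$ by a cutoff $\zeta$ which equals
$1$ near $-\infty$ and vanishes beyond some finite $\eta$. Since $L$ is
retarded, the two-sided Laplace transform of $\Delta(\partial_\eta)(\zeta h)$
is holomorphic in $0<{\rm Re}\,z<2\gamma$. It decreases rapidly on vertical
lines. Divide it by $\Delta$ and move the inversion contour to the right.
This improves $\gamma$ to any $\gamma'<2\gamma$ with $\gamma'\ne s$, apart
from a residue at $s$. After finitely many steps,
$h-s\alpha e^{s\eta}\in O_\gamma$ for some $\alpha$ and some $\gamma\in(s,2s)$.

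Let $\tilde h$ be the series solution with the same $\alpha$, and put
$d=\sup_{\eta\le\eta_1}e^{-\gamma\eta}|J-\tilde J|$. As $\eta_1\to-\infty$,
the second equation in (\ref{vol}) bounds $h-\tilde h$ in this norm by
$(\gamma^{-2}+o(1))d$. It bounds $u-\tilde u$ and $h'-\tilde h'$ by $Cd$. The
only linear term under the convolution is $M^2h$, so
\[
d\le\frac{M^2/\gamma^2+o(1)}{\ln(\gamma/\mu)}\,d .
\]
Since $\Delta(\gamma)>0$, this gives $d=0$ for sufficiently negative $\eta_1$.

\emph{The profile (\ref{prof}).} In units $s=1$, Eq.~(\ref{Q}) gives
${\cal Q}_2=\frac94+\frac32\lambda$, while $\Delta(2)=3\lambda+4\ln2$. This
yields (\ref{series}), whose second coefficient is less than $1/2$ for every
$\lambda>0$. The profile (\ref{prof}) is $a=1/(1-x)$ with
$x=(1+e^{2H_0t})^{-1}=e^{2H_0\eta}$. Its second coefficient is exactly $1/2$,
so it is not a solution.

\subsection{Continuation towards the past}\label{cont}

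The expression under the convolution in (\ref{vol}) is retarded and locally
Lipschitz in $J$, and $\int_0^\delta\kappa\to0$ as $\delta\to0$. Contraction
on successive short intervals extends each solution uniquely to a maximal
interval $(-\infty,\eta_*)$. If $\eta_*$ is finite, then $J$, $h$ and $h'$
cannot all stay bounded. The equation is invariant under translations of
$\eta$, so difference quotients show that $J'$ exists and solves the
differentiated linear Volterra equation. Repeating this proves smoothness.
This completes (i).

From now on we consider the collapse, for which $J'>0$ near $-\infty$. Suppose
that $J'>0$ on $(-\infty,\eta_0)$. There $J$, $u$, $h$, $h'$ and
$U=a^{-2}\partial^{-1}(a^2J)$ are positive. Since
$(\frac12U^2+h^2U)'=h'J\le(hJ)'$, we have $\frac12U^2+h^2U\le hJ$. Hence
\begin{equation}\label{ineq}
\epsilon\le J/h^3,\qquad (hU)'=U^2-h^2U+hJ\ge\tfrac32U^2 .
\end{equation}
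We also have
\begin{equation}\label{aa}
\partial^{-1}(aa'')=\tfrac23a^2h+\tfrac13\partial^{-1}(a^2U)\le a^2h .
\end{equation}
Together these give
\begin{gather}
\left(b+\frac{2M^2}{3K^2}\right)h^3\le{\cal S}\le
\tfrac43J+bh^3+M^2\partial^{-1}(aa''),\label{Sb}\\
{\cal S}'\ge\Xi\equiv M^2aa''+3bh^2h' .\label{Xi}
\end{gather}

The derivative of (\ref{Y}) is
\begin{equation}\label{Yp}
Y'=J'(\eta-\tau)+{\cal E}\left[4h^2Y'+4h'\partial^{-1}(hY')\right].
\end{equation}
Every term in its iteration is nonnegative. Hence ${\cal N}'\ge0$ and $Y>0$,
and (\ref{Y}) gives
\begin{equation}\label{Yb}
J(\eta-\tau)\le Y\le J(\eta-\tau)+{\cal E}[4h^2Y].
\end{equation}
Finally, $J'=\kappa*(uJ'+hJ+{\cal N}'+{\cal S}')$ with $\kappa>0$. We obtain
the maximum principle:
\begin{quote}
\emph{If $\eta_0<\eta_*$, and $J'>0$ and $\Xi\ge0$ on $(-\infty,\eta_0)$, then
$J'(\eta_0)>0$.}
\end{quote}
Call the collapse \emph{monotone} if $J'>0$ and $\Xi\ge0$ on all of
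$(-\infty,\eta_*)$. For $B\le120$ we have $b\ge0$, so $\Xi\ge0$ follows from
$J'>0$, and the collapse is monotone for every $\mu$. By (\ref{kin}), a
monotone collapse has $H<0$, $\dot{\cal R}<0$ and $\omega<-1$ at all times.

For a monotone collapse $(1/h)'=-(1+\epsilon)\le-1$, so $\eta_*<\infty$.
Moreover, $h\to\infty$ at $\eta_*$. Otherwise $a$ is bounded too, and
(\ref{Eb}), (\ref{aa}), (\ref{Sb}) and (\ref{Yb}) give
$uJ+{\cal N}+{\cal S}\le C(1+J)$. As $J$ increases, (\ref{vol}) then gives
$J\le C_\delta+CJ\int_0^\delta\kappa$ on $(\eta_*-\delta,\eta_*)$. For small
$\delta$ this bounds $J$, and hence $h'$, contradicting maximality.

\subsection{Two estimates for the vacuum polarization}

\emph{Lower bound.} Let the collapse be monotone. Take $\eta_0<\eta$, and put
$d=\eta-\eta_0$ and $a_0=a(\eta_0)$. For $\sigma\in[\eta_0,\eta]$,
Eqs.~(\ref{D}), (\ref{Xi}) and (\ref{Yb}) give
\[
{\cal S}(\eta_0)\le\int_0^\infty
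\left[J(\sigma)e^{-\mu a_0\tau}-J(\sigma-\tau)\right]\frac{d\tau}\tau .
\]
Integrate over $\sigma$. The integrated bracket is at most $\tau J(\eta)$ for
$\tau<d$, and at most $J(\eta)\,d/(1+\mu a_0\tau)$ for $\tau>d$. Therefore
\begin{equation}\label{low}
J(\eta)\left[1+\ln\left(1+\frac1{\mu a_0d}\right)\right]\ge{\cal S}(\eta_0).
\end{equation}

The rate $K$ increases to a limit $K_\infty\le\infty$. We claim that
\begin{equation}\label{alt}
K_\infty=\infty\qquad\mbox{or}\qquad b+\frac{2M^2}{3K_\infty^2}\le0 .
\end{equation}
Suppose that neither holds, and put $\delta=\eta_*-\eta$. Then
$a=h/K\to\infty$, and $(1/a)'=-K$ gives $a\sim1/(K_\infty\delta)$ and
$h\sim1/\delta$. Equations (\ref{Sb}) and (\ref{low}) with $d=\delta$ give
$J\ge c\delta^{-3}$ near $\eta_*$, where $c$ denotes a positive constant.
Then $a^2U\ge c\delta^{-4}$ and $K'=U/a\ge c/\delta$. So $K$ is unbounded,
a contradiction.

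\emph{Upper bound.} Here we need only $J'>0$ up to the time considered. Put
$\ell=\ln(K/\mu)$. Fix $\eta_1$ and let
\[
A_1=\sup_{\eta\le\eta_1}J(\eta)\left[\eta_1+1/h(\eta_1)-\eta\right]^2<\infty .
\]
Call $\eta_0\ge\eta_1$ a \emph{record} if $A=J(\eta_0)/h(\eta_0)^2$ is at
least $A_1$ and is the maximum of $J/h^2$ on $[\eta_1,\eta_0]$.

At a record we compare with the tangent de Sitter space. Put
$\xi=\eta_0+1/h(\eta_0)-\eta$. Since $\eta+1/h$ decreases, we have
$h\le1/\xi$ and $J\le A/\xi^2$ for all $\eta\le\eta_0$. The function
\[
\bar Y=A\,\xi^{-5/3}(\xi+\tau)^{-1/3}
\]
equals $A/\xi^2$ at $\tau=0$, and satisfies
$(\partial_\eta^2-\partial_\tau^2)\bar Y\ge\frac{40}9\bar Y/\xi^2\ge4h^2\bar Y$.
It tends to zero with its derivatives as $\eta\to-\infty$, uniformly in
$\tau$. D'Alembert's formula thus gives
$\bar Y\ge J(\eta-\tau)+{\cal E}[4h^2\bar Y]$, and iteration of (\ref{Yb})
gives $Y\le\bar Y$. So at $\eta_0$
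\[
{\cal D}\ge J\int_0^\infty\left[e^{-\mu a\tau}-(1+h\tau)^{-1/3}\right]
\frac{d\tau}\tau=J\left[\ell+\frac{\Gamma'(1/3)}{\Gamma(1/3)}\right].
\]
The last constant exceeds $-3.2$. With (\ref{aa}) and (\ref{Sb}) we find that
at every record
\begin{equation}\label{rec}
(\ell-5)J\le bh^3+M^2\partial^{-1}(aa'')\le\left(b+M^2/K^2\right)h^3 .
\end{equation}
The maximum of $J/h^2$ on $[\eta_1,\eta]$ is either below $A_1$ or attained
at a record. If $\ell(\eta_1)\ge6$, it follows that
\begin{equation}\label{up}
\frac{J}{h^2}(\eta)\le\max\left\{A_1,\
\sup_{[\eta_1,\eta]}\frac{(b+M^2/K^2)\,h}{\ell-5}\right\}.
\end{equation}

\subsection{The beginning of the collapse}

\emph{The case $B<120$.} By (\ref{alt}), $K$ and $\ell$ tend to infinity.
Given $\tilde b>b$, choose $\eta_1$ so that $\ell\ge6$ and
$b+M^2/K^2\le\tilde b$ afterwards. We have $\ell'=\epsilon h$ and
$h'/h=(1+\epsilon)h$, so $h/(\ell-5)$ increases there. It is unbounded
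because $h\ge K$. Thus (\ref{up}) gives $\limsup\ell J/h^3\le b$.

By (\ref{ineq}), $\epsilon\to0$, and so $h\sim1/\delta$ with
$\delta=\eta_*-\eta$. Apply (\ref{low}) with $d=\theta\delta$, for fixed
$\theta>0$. Then $h(\eta_0)/h(\eta)\to1/(1+\theta)$ and
$\ell(\eta)-\ell(\eta_0)\to0$. Since $\mu a_0d=e^{-\ell(\eta_0)}h(\eta_0)d$,
the bracket in (\ref{low}) is $\ell+O(1)$. With (\ref{Sb}) this gives
$\liminf\ell J/h^3\ge b/(1+\theta)^3$. Letting $\theta\to0$, we obtain
$J\sim bh^3/\ell$.

Now $(a^2U)'=a^2J$ and $(a^2h^2/\ell)'\sim4a^2h^3/\ell$. L'H\^opital's rule
gives
\begin{equation}
\frac{\dot H}{H^2}=\epsilon\sim\frac b{4\ell}=\frac{120-B}{180\ln(K/\mu)} .
\end{equation}
Hence $\int^\infty dK/(\epsilon K^2)$ converges, $t_i$ is finite, and
$t-t_i\sim4\ell/(bK)$. Inverting this relation gives (\ref{rate}). Both $a$
and ${\cal R}=6K^2(2+\epsilon)$ diverge at $t_i$.

\emph{The case $B=120$.} Again $K\to\infty$. Since $h/K^2=a/K$,
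Eq.~(\ref{up}) gives $J/h^2\le Ca$ beyond $\eta_1$. Therefore
$\epsilon\le C/K\to0$ and $|\dot K|=\epsilon K^2\le CK$. So $K$ needs an
infinite proper time to diverge. Thus $t_i=-\infty$ and $a\to\infty$.

\emph{The case $B>120$.} Now $b<0$, and monotonicity has to be proved. Since
$\mu=Me^{-\lambda}/\sqrt\lambda$, a small $G\mu^2$ means a large $\lambda$.
We use units $s=1$, and the constants $c,C>0$ below depend only on $B$. Put
\[
r=K^2/K_*^2,\qquad K_*^2=\frac{2M^2}{3|b|}=\frac{2\lambda}{3|b|},\qquad
\Theta=\tfrac14(1-r)h .
\]
Then
\begin{equation}\label{Xir}
\Xi=M^2a^2h^2\left[2(1-r)+(1-2r)\epsilon\right].
\end{equation}

The series of Sec.~\ref{late} is controlled uniformly in $\lambda$. Choose
$\eta_1$ where $x$ has a small fixed value. Then $J'>0$ up to $\eta_1$. The
number $A_1$, and the values of $h$, $K$, $a^2U$ and $\partial^{-1}(a^2U)$ at
$\eta_1$, lie between $c$ and $C$. For large $\lambda$ we have $r<1/4$ up to
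$\eta_1$, and $\ell\ge\lambda-C$ afterwards as long as $J'>0$.

Let $(-\infty,\eta_0)$ be the largest interval on which
\begin{equation}\label{boot}
J'>0,\qquad\mbox{and}\qquad J/h^2<\Theta\ \mbox{ wherever }\ r\ge\tfrac14 .
\end{equation}
Where $r\ge1/4$ on this interval we have $r<1$ and, by (\ref{ineq}),
$\epsilon<(1-r)/4$. So $\Xi\ge0$ on the whole interval, by (\ref{Xir}).

Suppose that $\eta_0<\eta_*$. The maximum principle gives $J'(\eta_0)>0$.
Hence the second condition fails at $\eta_0$, that is, $r\ge1/4$ and
$J/h^2\ge\Theta$ there. Let $\eta_2\le\eta_0$ be the time at which $r=1/4$.
By (\ref{up}), both $A_1$ and the maximum of $J/h^2$ on $[\eta_1,\eta_2]$ are
at most $Ca(\eta_2)$. For large $\lambda$ this is less than
$\Theta(\eta_2)=\frac3{32}K_*a(\eta_2)$. So $\eta_2<\eta_0$, and
$J/h^2=\Theta$ at $\eta_0$. On $[\eta_2,\eta_0)$,
\[
\frac{\Theta'}\Theta=h\left[1+\epsilon-\frac{2r\epsilon}{1-r}\right]>0 .
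\]
It follows that $\eta_0$ is a record, with $A=\Theta(\eta_0)\ge c$.

Integrating $(a^2U)'\le Aa^2h^2$ gives $a^2U\le C+\frac12Aa^2h$ on
$[\eta_1,\eta_0]$. This interval has length at most $1/h(\eta_1)\le C$, so
$\partial^{-1}(a^2U)\le CAa^2$ at $\eta_0$. At that time (\ref{aa}) and
(\ref{rec}) give
\[
(\ell-5)J\le\tfrac23M^2a^2h(1-r)+\tfrac13M^2\partial^{-1}(a^2U)
\le CM^2a^2A=C\frac{M^2}{K^2}J\le6|b|\,CJ .
\]
This is impossible for large $\lambda$, because $\ell\ge\lambda-C$.

Thus (\ref{boot}) holds up to $\eta_*$, and the collapse is monotone with
$K<K_*$. By (\ref{alt}), $K\to K_*$, and then $\epsilon\to0$. Since
$a=h/K\to\infty$ while $K$ is bounded, $t_i=-\infty$.

In the last two cases $t$ ranges over the real line and $a\ge1$. Along any
geodesic, conservation of spatial momentum then bounds the affine derivatives
of all the coordinates. The spacetime is therefore geodesically complete.
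This proves (iii), and (ii) apart from the foliation.

\subsection{The foliation}

We use the classical embedding of flat Friedmann models in 5D flat space
\cite{emb}. With $X_\pm=\psi e^{\pm T/\psi_0}$, the metric (\ref{bulk}) is
$dS^2=-dX_+dX_--(X_-/\psi_0)^2dR^2$. Set
\begin{equation}
X_-=\psi_0\,a(t),\qquad
X_+=\frac1{\psi_0}\int_{t_i}^t\frac{d\tilde t}{|\dot a(\tilde t)|}
=\frac1{\psi_0}\int_{a(t)}^\infty\frac{da}{a^2K^2}.
\end{equation}
The integral converges because $K$ increases with $a$. The induced metric is
$dt^2-a^2dR^2$. Since $T=\frac12\psi_0\ln(X_+/X_-)$ increases strictly with
$t$, the formula $\psi=\sqrt{X_+X_-}$ defines a dynamical foliation $\psi(T)$
covering the whole collapse. We have relaxed only the requirement of
\cite{Bel} that $T$ equal the cosmic time. This completes (ii).

\subsection{Convergence along the whole collapse}

Put $Z=J'$. Differentiating (\ref{master}) and substituting $U=h'-h^2$, we
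obtain
\begin{equation}\label{sys}
(L-M^2\partial^{-2})Z={\cal F},\qquad h''=\partial^{-1}Z+2h^3,
\end{equation}
where
\begin{align*}
{\cal F}={}&uZ+2hJ+{\cal N}'+\tfrac32h'^2+\tfrac52h^4+(3b-4)h^2h'\\
&+M^2\left[(e^{2u}-1)h'+e^{2u}h^2+2\partial^{-1}h^3\right].
\end{align*}
Regard $J$ as the integral of $Z$, and $h'$, $h$, $u$ as successive integrals
of $h''$. Compute ${\cal N}'$ from (\ref{Yp}). The first equation of
(\ref{sys}) is then
\[
Z=s^4x+{\cal T}{\cal F},\qquad
{\cal T}=\sum_{j\ge0}\left(M^2L^{-1}\partial^{-2}\right)^jL^{-1},\qquad
L^{-1}=\kappa*{}.
\]
The sum converges on functions that are $O(x^2)$, because $\Delta(2s)>0$.

For $B\le60$ we have $3b-4\ge0$. Every operation above then preserves both
the pointwise order of nonnegative functions and the nonnegativity of Taylor
coefficients in $x$. Since ${\cal F}$ is at least quadratic, the recursion
makes all the coefficients of $Z$ and $h''$ nonnegative.

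Let $Z_{[n]}$ and $h''_{[n]}$ be their partial sums through $x^n$. For $n=1$
these lie below the true solution on $(-\infty,\eta_*)$. If this holds for
some $n$, then
\begin{gather*}
Z_{[n+1]}\le s^4x+{\cal T}{\cal F}[Z_{[n]},h''_{[n]}]\le Z,\\
h''_{[n+1]}\le\partial^{-1}Z_{[n+1]}+2h_{[n]}^3\le h'' .
\end{gather*}
So the series converge for every $\eta<\eta_*$. Their sums solve (\ref{sys})
by monotone convergence, and they equal the solution by the uniqueness in
Sec.~\ref{cont}. This proves (iv).

\section{Final Comments}

The quantum origin of the collapse proposed in \cite{Bel} holds in a strong
form. Coming to rest excludes particles and a moving background field, and
the vacuum then determines the scale factor. That scale factor is not
(\ref{prof}). For the scalar field alone it is the series (\ref{series}),
which reaches back to a singularity with the coefficient $180/119$ in
(\ref{rate}), whatever the renormalization scale. Read backwards in time, the
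solution shows that the expanding runaway from the Minkowski vacuum ends in a
big rip.

A nonsingular passage from de Sitter to Minkowski spacetime, like that of
(\ref{prof}), requires $B>120$. Two Maxwell fields suffice when $G\mu^2$ is
small. The threshold agrees with the known de Sitter energy densities, which
are $-119H^4/960\pi^2$ for the minimally coupled field \cite{AF} and
$(B-1)H^4/960\pi^2$ for the conformal ones \cite{BD}. Their sum in the
Friedmann equation reproduces $K_*$, an independent check on (\ref{master}).

Three limitations remain. Uniqueness has been proved among universes that
come to rest exponentially. For $B>120$ the global behaviour has been
established only for small $G\mu^2$. Finally, we have treated the
semiclassical equations as exact. The collapse is non-perturbative and would
be discarded by order reduction \cite{PSi}, and for $B\le120$ its earliest
stage has curvature beyond the Planck scale.

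\end{document}
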